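# Cubes of irrational side cover the torus no better than random cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varepsilon\in(1/2,1)$ be irrational. We prove that any translates of $[0,\varepsilon]^n$ of total volume $\rho$ leave at least $e^{-\rho}-o(1)$ of the $n$-torus uncovered. Random translates attain this bound. In particular, the covering density tends to infinity with $n$. We also prove a Poisson rigidity theorem for discrete cubes of side at least 3.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$. An *arrangement* is a finite family of translates of $[0,\varepsilon]^n$ in $\mathbb T^n$, and its *density* is the sum of their volumes. Let $\theta_n(\varepsilon)$ be the least density of an arrangement covering $\mathbb T^n$. The number $T(n,q,p)$ of translates of $\{0,\dots,p-1\}^n$ needed to cover $\mathbb Z_q^n$ equals $\theta_n(p/q)(q/p)^n$ [2, Lemma 2]. The basic question is whether the volume bound has the right order, that is, whether $\theta_n(\varepsilon)$ is bounded in $n$.

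**Previous results.** Random coverings give $\theta_n(\varepsilon)=O(n\log n)$ (Erdős–Rogers [4], see [2]), and $O(n)$ for rational $\varepsilon$ (Bollobás–Janson–Riordan [3]). The general lower bound of McEliece and Taylor [8] never exceeds $1/(1-\varepsilon)$.

Barnes and Jaffe [1] proved that $\theta_n(2/q)\le2$ for all $n$ and $q\ge3$. Kuang and Wang [6] also proved the case $q=3$. Open cubes of side $1/m$ likewise cover with bounded density (Rotem–Schejter–Slomka [11]). Barnes and Jaffe expect $\theta_n(p/q)$ to be bounded in general, and Kuang and Wang ask whether it is for $q=p+1$.

To our knowledge, no side length was known for which $\theta_n(\varepsilon)$ is unbounded. We show that almost every side length in $(1/2,1)$ has this property, by solving the partial covering problem asymptotically.

**Theorem 1.** *Fix an irrational $\varepsilon\in(1/2,1)$ and $\rho>0$. Every arrangement in $\mathbb T^n$ of density at most $\rho$ leaves uncovered a set of volume at least $e^{-\rho}-o(1)$ as $n\to\infty$.*

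This is sharp, because $\lfloor\rho\varepsilon^{-n}\rfloor$ independent random cubes leave expected volume $e^{-\rho}+o(1)$ uncovered. See [5] for the analogous question for spherical caps.

**Corollary 2.** *For every irrational $\varepsilon\in(1/2,1)$ we have $\theta_n(\varepsilon)\to\infty$. Moreover, for every $C$ there are $n_0$ and a neighbourhood $U$ of $\varepsilon$ such that*
$$T(n,q,p)\ge C(q/p)^n\qquad\text{whenever } n\ge n_0\text{ and }p/q\in U.$$

So the Barnes–Jaffe theorem does not extend to general side lengths. Nor can a bound $T(n,q,p)\le C(q/p)^n$ hold for all ratios $p/q$ in an open subinterval of $(1/2,1)$.

For a fixed rational side we prove the following. The *multiplicity* of an arrangement is the number of cubes containing a uniformly random point.

**Theorem 3.** *Let $3\le p<q<2p$ with $\gcd(p,q)=1$. Consider arrangements of cubes of side $p$ in $\mathbb Z_q^n$, with $n\to\infty$, whose multiplicity has mean $\rho+o(1)$ and variance at most $\rho+o(1)$. Then the multiplicity converges in law to $\mathrm{Poisson}(\rho)$. In particular, for large $n$ these arrangements are not coverings.*

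**What is not proved.** We do not decide whether $\theta_n(p/q)$ is bounded for a fixed reduced fraction with $p\ge3$, although Theorem 3 suggests that it is not. We do not treat $\varepsilon<1/2$, and we obtain no rate in Corollary 2.

**Outline.** We pass to an infinite-dimensional limit. There, two cubes form a *generic* pair if their coordinates look independent. Let $f$ be the multiplicity at a typical point. At a typical point of a typical cube $Q$, let $g$ count the cubes present that are generic to $Q$.

Section 3 shows that $g$ has mean at least that of $f$. Sections 4 and 5 show that $g$ is stochastically dominated by $f$: a small perturbation makes a point of $Q$ typical while keeping it in the generic cubes. Hence the two laws agree. This is a form of Mecke's identity for the Poisson process [9], and it gives the bound $e^{-\rho}$. The main technical difficulty is that only the first moment of $f$ is controlled.

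## 2. The limit object

Let $\mathbb G=\mathbb T$ and $I=[0,\varepsilon]$. For Theorem 3 only, let $\mathbb G=\mathbb Z_q$, $I=\{0,\dots,p-1\}$ and $\varepsilon=p/q$. In both cases **no Fourier coefficient of $1_I$ vanishes**.

For finite $K\subset\mathbb N$ put
$$W_K=\{a\in\mathbb G^{\mathbb N}:a_i\in I\text{ for all }i\notin K\},\qquad W=\bigcup_KW_K.$$
Write $W_k=W_{\{1,\dots,k\}}$ and $W_0=I^{\mathbb N}$. For finitely supported $y$, let $\tau_yM$ be the image of a measure $M$ under $a\mapsto a+y$, and put $(\tau_yF)(M)=F(\tau_yM)$. All permutations below move finitely many coordinates.

Put $f(M)=M(W_0)$. A random measure $M$ on $W$ is *homogeneous of density $\rho$* if $\mathbb Ef=\rho<\infty$ and its law is invariant under permutations and all $\tau_y$. Under the intensity $\mathbb EM$ restricted to $W_K$, the coordinates in $K$ are then Haar distributed. A *point process* is an integer-valued random measure. Repeated atoms count as different atoms.

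**Lemma 4.** *Given arrangements in dimensions $n\to\infty$ with densities at most $\rho+o(1)$, along a subsequence the multiplicity converges in law to $f(\Xi)$, where $\Xi$ is a homogeneous point process of density at most $\rho$.*

*Proof.* Permute the coordinates at random, choose $x$ uniformly, and record each cube $s+I^n$ as the point $(x-s,0,0,\dots)$. The resulting process $\Xi_n$ is invariant under translations and permutations of the first $n$ coordinates. The multiplicity is $\Xi_n(W_0)$, and $\mathbb E\Xi_n(W_k)\le(\rho+o(1))\varepsilon^{-k}$.

Each $W_k$ is compact, so the restrictions to the $W_k$ converge jointly in law along a subsequence. The limit on $W_k$ is translation invariant in the first $k$ coordinates. It therefore almost surely gives no mass to the boundary of $W_j$ in $W_k$, for $j<k$. Thus the limits are consistent and define $\Xi$. ∎

We use three tools. The case $\rho=0$ is always trivial, so assume $\rho>0$.

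**(A) Averages.** Let $E_K$ be the average of $\tau_y$ over $y\in\mathbb G^K$, so that $E_Kf=\varepsilon^{|K|}M(W_K)$. Define
$$Z=\limsup_k\varepsilon^kM(W_k).$$
This is invariant under translations and permutations. By reverse martingale convergence and symmetry, $\|E_Kf-Z\|_1\to0$ as $|K|\to\infty$, and $\mathbb E[f\mid Z]=Z$.

**(B) The Palm law.** Define a probability law $\mathbb P^*$ on pairs $(M,a)$ by
$$\mathbb E^*F=\rho^{-1}\,\mathbb E\int_{W_0}F(M,a)\,M(da).$$
It is permutation invariant, and the $a_i$ are independent and uniform on $I$.

Let $R_{K,z}(M,a)=(\tau_yM,a+y)$, where $y$ is supported on $K$ and $a_K+y=z$. The measure $\mathbb P(dM)M(da)$ on $\{a\in W_K\}$ is invariant under $\mathbb G^K$. Hence:

- **(B1)** Under $\mathbb P^*$, $a_K$ is independent of $R_{K,0}(M,a)$.

Averaging over coordinates and using the law of large numbers gives:

- **(B2)** If $F(M,a)$ is invariant under permutations of an infinite set containing $i$, then $F$ is independent of $a_i$.

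**(C) Types.** The *type* of $(a^1,\dots,a^r)\in W^r$ is the weak limit $\pi$ of the empirical distributions of the columns $(a^1_i,\dots,a^r_i)$. It is a probability measure on $I^r$, unchanged by translations and permutations. The tuple is *generic* if $\pi$ is uniform on $I^r$.

We use de Finetti's theorem in the following form. Suppose a finite measure on tuples is invariant under permutations of the coordinates outside a finite set $K$. Then the type exists almost everywhere. Given the type and the columns in $K$, the other columns are independent with law $\pi$.

Apply this to expected counting measures, restricted to the events $\{\Xi(W_k)\le L\}$. It follows that almost surely every tuple of atoms of $\Xi$ has a type. Its one-dimensional marginals are uniform.

For $a\in W_0$ define
$$g(\Xi,a)=\Xi\{b\in W_0:(a,b)\text{ is generic}\}.$$
Since $(a,a)$ is not generic, $g\le f-1$ under $\mathbb P^*$.

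In Sections 3–5, $\varepsilon\in(1/2,1)$ is irrational and $\Xi$ is a homogeneous point process of density $\rho$.

## 3. There are many generic pairs

**Proposition 5.** $\rho\,\mathbb E^*g\ge\mathbb EZ^2$.

We smooth $\Xi$ one coordinate at a time and show that the distribution of pair types converges in total variation. Implied constants in this section depend only on $\varepsilon$ and $\rho$.

### Step 1. Smoothing

Let $u_1,u_2,\dots$ be independent and uniform on $(0,\varepsilon-\frac12)$, and independent of $\Xi$. Put
$$m_k=\sum_{a\in\Xi}\delta_a\prod_{i\le k}\frac{1_I(a_i+u_i)+1_I(a_i-u_i)}2\prod_{i>k}1_I(a_i).$$
Its total mass $Z_k$ is an average of translates of $f$. So $\mathbb EZ_k=\rho$ and the $Z_k$ are uniformly integrable. Let $\mu_k=m_k/(1+Z_k)$, and let $\nu_k$ be the image of $\mathbb E(\mu_k\otimes\mu_k)$ under the type map.

Fix $k$ and write $u=u_{k+1}$. Define $m^y$ by replacing the factor $1_I(a_{k+1})$ in $m_k$ with $1_I(a_{k+1}+y)$. Put $Y(y)=1+m^y(W)$ and $\mu^y=m^y/Y(y)$. The *step with centre $y$ and radius $v$* consists of
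$$\mu=\frac{m^{y+v}+m^{y-v}}{Y(y+v)+Y(y-v)},\qquad \sigma=\frac{m^{y+v}-m^{y-v}}{Y(y+v)+Y(y-v)},\qquad\Delta=\sigma(W).$$
These satisfy $|\sigma|\le\mu$, $\mu(W)\le1$ and
$$\mu^{y\pm v}=\frac{\mu\pm\sigma}{1\pm\Delta}.\tag{1}$$

From now on $\mu,\sigma,\Delta$ refer to the step with centre $0$ and radius $u$. Thus $\mu=\mu_{k+1}$. Put $d_k=\mathbb E\Delta^2$. Translation invariance gives
$$\mathbb E\log(1+Z_{k+1})-\mathbb E\log(1+Z_k)=-\tfrac12\mathbb E\log(1-\Delta^2)\ge d_k/2.$$
Therefore
$$\sum_kd_k\le2\log(1+\rho).\tag{2}$$

Let $A(a,b)=A(b,a)\in[-1,1]$ be any measurable function of the type. For a measure $\eta$ write $A\eta(a)=\int A(a,b)\,\eta(db)$. Put
$$c=A\mu,\qquad h=A\sigma,\qquad V_k^2=\mathbb E\int h^2d\mu.$$

### Step 2. Moving to $y=1/2$

An atom of $\sigma$ has $a_{k+1}\in[-u,u]$ or $a_{k+1}\in[\varepsilon-u,\varepsilon+u]$. In the first case $a_{k+1}+y\in I$ for all $y\in[u,\frac12]$. In the second case this holds for all $y\in[-\frac12,-u]$. Both paths end at the point $\frac12\in\mathbb T$. Define
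$$\mu'=\mu^{1/2},\qquad\sigma'=\frac{m^u-m^{-u}}{2Y(1/2)},\qquad c'=A\mu',\qquad h'=A\sigma'.$$
Then $|\sigma'|\le\mu'$. After translating coordinate $k+1$ by $\frac12$, the measure $\mu'$ is a copy of $\mu_k$, and $\sigma'=\chi_u(a_{k+1})\mu'$, where
$$\chi_u(t)=\tfrac12\big(1_I(t-\tfrac12+u)-1_I(t-\tfrac12-u)\big).$$
The function $\chi_u$ is supported in $I$ and has mean zero. Put
$$\gamma(\pi)=\mathbb E_u\,\pi(\chi_u\otimes\chi_u),\qquad b_k=\nu_k(|\gamma|).$$
Note that $\gamma$ vanishes at the generic type.

Let $B(a,b)$ be a bounded kernel built from types and integrals against $\mu'$. It does not involve $u$, and it is unchanged when the coordinates beyond $k$ are permuted. By (C),
$$\mathbb E\iint B\,d\sigma'd\sigma'=\mathbb E\iint B\gamma\,d\mu'd\mu'.$$
Take for $B$, in turn, $A(a,b)$, $c'(a)A(a,b)$, $\int A(a,t)A(b,t)\mu'(dt)$ and $c'(a)^2c'(b)^2$. This gives
$$\mathbb E\int h'd\sigma'=\nu_k(A\gamma),\tag{3}$$
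$$\Big|\mathbb E\int c'h'd\sigma'\Big|\le b_k,\qquad\mathbb E\int h'^2d\mu'\le b_k,\qquad\mathbb E\Big(\int c'^2d\sigma'\Big)^2\le b_k.\tag{4}$$

We now compare primed and unprimed quantities. Fix $N$ with $1/(4N)\le\varepsilon-\frac12$. Cut each of the two paths into $N$ steps of radius $v=(\frac12-u)/(2N)$, and mark their quantities with a superscript $(j)$. Let $\Delta_*$ be the maximum of $|\Delta|$ and all $|\Delta^{(j)}|$. The density of $v$ is at most $2N$ times that of $u$. By translation invariance,
$$\mathbb E\Delta_*^2\lesssim d_k,\qquad\mathbb E\int(h^{(j)})^2d\mu^{(j)}\lesssim V_k^2.$$

Suppose $\Delta_*\le\frac12$. By (1), the ratio of any two values of $Y$ at step endpoints is bounded and equals $1+O(\Delta_*)$. So $\sigma'=\kappa\sigma$ for a scalar $\kappa$ with $\kappa^{\pm1}=1+O(\Delta_*)$. Also by (1), summing along either path,
$$|c-c'|\lesssim\Delta_*+|h|+\sum_{j\text{ on the path}}|h^{(j)}|.$$
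For each atom $a$ of $\sigma$, use a path along which $a_{k+1}+y\in I$. On that path $|\sigma|(\{a\})\lesssim\mu^{(j)}(\{a\})$.

The event $\Delta_*>\frac12$ has probability $O(d_k)$, and all the integrals below are bounded. Using (4) for the second inequality, we obtain
$$\mathbb E\int(c-c')^2d|\sigma|\lesssim V_k^2+d_k,\qquad\mathbb E\int h^2d|\sigma|\lesssim b_k+d_k.\tag{5}$$
In the same way, for any possibly random function $w$ with $|w|\le1$,
$$\mathbb E\Big|\int wh\,d\sigma-\int wh'd\sigma'\Big|\lesssim d_k+V_k\sqrt{d_k},\qquad\Big|\int w\,d(\sigma-\sigma')\Big|\lesssim\Delta_*.\tag{6}$$

### Step 3. Two telescoping estimates

For $r=2,3$ let $F_r(\eta)=\int(A\eta)^{r-1}d\eta$. Then $F_r(\mu\pm\sigma)=F_r(\mu)+P_r\pm Q_r$, where
$$P_2=\int h\,d\sigma,\qquad Q_2=2\int h\,d\mu,$$
$$P_3=\int h^2d\mu+2\int ch\,d\sigma,\qquad Q_3=\int c^2d\sigma+2\int ch\,d\mu+\int h^2d\sigma.$$
Since $F_r$ is homogeneous of degree $r$, (1) gives
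$$\tfrac12\big(F_r(\mu^u)+F_r(\mu^{-u})\big)-F_r(\mu)=P_r+O(\Delta^2+|\Delta Q_r|).\tag{7}$$
For $|\Delta|>\frac12$ this holds because the left side and $P_r$ are bounded. The left side has expectation $\mathbb EF_r(\mu_k)-\mathbb EF_r(\mu_{k+1})$.

For $r=2$, equations (3), (6) and (7) give
$$\nu_k(A)-\nu_{k+1}(A)=\nu_k(A\gamma)+O\big(d_k+V_k\sqrt{d_k}\big).\tag{8}$$

For $r=3$, replace $c$ by $c'$ using (5) and Cauchy–Schwarz, then apply (6) and (4). The result is
$$\Big|\mathbb E\int ch\,d\sigma\Big|\lesssim b_k+d_k+V_k\sqrt{b_k+d_k},\qquad\mathbb EQ_3^2\lesssim V_k^2+b_k+d_k.$$
Put $t_k=\mathbb EF_3(\mu_k)\in[0,1]$. Then (7) reads
$$t_k-t_{k+1}=V_k^2+O\big(b_k+d_k+V_k\sqrt{b_k+d_k}\big).$$
So $V_k^2\le2(t_k-t_{k+1})+O(b_k+d_k)$. Summing and using (2),
$$\sum_{k<L}V_k^2\lesssim1+\sum_{k<L}b_k,\quad\text{uniformly in }A\text{ and }L.\tag{9}$$

Now choose $A=\operatorname{sign}\gamma$ and sum (8). By (2), (9) and Cauchy–Schwarz,
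$$\sum_{k<L}b_k\lesssim1+\Big(1+\sum_{k<L}b_k\Big)^{1/2}.$$
Hence $\sum_kb_k\lesssim1$. By (9), $\sum_kV_k^2\lesssim1$ for every $A$. Returning to (8),
$$\sup_A\sum_{k\ge L}|\nu_k(A)-\nu_{k+1}(A)|\lesssim\sum_{k\ge L}b_k+\Big(\sum_{k\ge L}d_k\Big)^{1/2}\longrightarrow0.$$
The $\nu_k$ are invariant under swapping the two points, so symmetric test functions suffice. Thus **$\nu_k$ converges in total variation** to a measure $\nu_\infty$.

### Step 4. The limit is generic

The function $s_k(y)=\mathbb E|Y(y)-Y(0)|$ is even and subadditive on $\mathbb T$. By (2) and uniform integrability,
$$\mathbb E_us_k(2u)=2\,\mathbb E\big[|\Delta|(1+Z_{k+1})\big]\to0.$$
Averaging $s_k(y)\le s_k(y+w)+s_k(w)$ over small $w>0$ shows that $s_k\to0$ uniformly near $0$. By subadditivity, $s_k\to0$ uniformly on $\mathbb T$. For finite $K\subset\{k+1,k+2,\dots\}$,
$$\|Z_k-Z\|_1\le\|Z_k-E_KZ_k\|_1+\|E_KZ_k-Z\|_1\le|K|\sup s_k+\|E_Kf-Z\|_1.$$
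So $Z_k\to Z$ in $L^1$.

Remove the factors with indices $k+1$ and $k+2$ from $m_k$. Let $\eta_k$ be the image of the resulting measure under $a\mapsto(a_{k+1},a_{k+2})$. The function
$$(y,y')\mapsto\eta_k\big((I-y)\times(I-y')\big)$$
tends to $Z$ in $L^1(\mathbb P\times\mathbb T^2)$. Since $\widehat{1_I}$ has no zeros, every nontrivial Fourier coefficient of $\eta_k$ tends to $0$ in $L^1$. The expected mass of $\eta_k$ is $\rho\varepsilon^{-2}$, so $\eta_k(\psi\otimes\psi)\to0$ in $L^1$ for every continuous $\psi$ of mean zero.

Take such a $\psi$ supported in $I$, and any continuous $\psi'$. By (C),
$$\int\pi(\psi\otimes\psi')^2d\nu_k=\mathbb E\Big[\int\psi(a_{k+1})\psi(a_{k+2})d\mu_k\int\psi'(a_{k+1})\psi'(a_{k+2})d\mu_k\Big]\to0.$$
Types have uniform marginals. Letting $\psi,\psi'$ range over countable dense families, we find that $\nu_\infty$ is concentrated on the generic type. By convergence in total variation, the $\nu_k$-mass of the non-generic types tends to $0$.

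### Step 5. Returning to $k=0$

Let $\Gamma_k$ be the $(m_k\otimes m_k)$-mass of the generic pairs. Step 4 gives $\Gamma_k\to Z^2$ in probability, so $\liminf\mathbb E\Gamma_k\ge\mathbb EZ^2$.

We have $\mathbb E\Gamma_0=\rho\,\mathbb E^*g$, which we may assume finite. Consider the identity
$$m_{k+1}^{\otimes2}=\tfrac12\big((m^u)^{\otimes2}+(m^{-u})^{\otimes2}\big)-\Big(\frac{m^u-m^{-u}}2\Big)^{\otimes2}.$$
If $\mathbb E\Gamma_k<\infty$, translate the last term by $\frac12$ as in Step 2. By (C), its expected mass on generic pairs is $\gamma(\text{generic})\,\mathbb E\Gamma_k=0$. Hence $\mathbb E\Gamma_{k+1}=\mathbb E\Gamma_k$ for all $k$, which proves Proposition 5. ∎

## 4. Small translations suffice for averaging

We first show that a homogeneous measure without atoms in a single coordinate has translation-invariant mass.

**Lemma 6.** *Let $M$ be a homogeneous random measure. Suppose the first-coordinate marginal of $M|_{W_1}$ is almost surely atomless. Then it is almost surely a multiple of Haar measure. Consequently, for each $y$, $f(\tau_yM)=f(M)$ almost surely.*

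*Proof.* Let $\mathbb P^{**}$ be the normalization of $\mathbb P(dM)M(da)$ on $\{a\in W_1\}$. Conditioning it on $a_1\in I$ gives $\mathbb P^*$. Quantities invariant under all $R_{1,z}$ have the same law under both measures.

Choose refining finite partitions of the space of even coordinates that generate its Borel sets. Let $C_m(a)$ be the set of points whose even coordinates lie in the same cell of the $m$th partition as those of $a$. Under $\mathbb P^{**}$, let $\alpha_m$ be the law of $a_1$ given $(M,C_m(a))$, and let $\alpha$ be its law given $(M,a_{\rm even})$. Each $\alpha_m$ is atomless. By martingale convergence, almost surely $\alpha_m\to\alpha$ weakly and $\alpha_m(I)\to\alpha(I)$.

Put $X_m=\log\alpha_m(I)$ and $X=\log\alpha(I)$. Since $\mathbb P^*(\alpha_m(I)\le t)\le t/\varepsilon$, we have $X_m\to X$ in $L^2(\mathbb P^*)$.

**(i) Two consequences of symmetry.** Write
$$X_m=G_m-\log M(W_1\cap C_m(a)),\qquad G_m=\log M(W_0\cap C_m(a)).$$
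The subtracted term is invariant under $R_{1,z}$, so $X_m$ and $G_m$ have the same increments under $R_{1,z}$. The function $G_m$ is invariant under permutations of the odd coordinates.

Let $G$ be the truncation of $G_m$ to $[-L,L]$. Its increments are dominated by those of $X_m$ and converge to them as $L\to\infty$. Applying (B1) and (B2) to $G$, and letting $L\to\infty$, gives
$$\mathbb E^*[X_m\circ R_{1,z}]=\mathbb E^*X_m\quad\text{for a.e. }z\in I.\tag{10}$$

Let $\Pi_K$ average over $R_{K,z}$, $z\in I^K$. By (B1), these are commuting orthogonal projections on $L^2(\mathbb P^*)$. For a finite set $K\ni1$ of odd indices, the vectors $(1-\Pi_i)\Pi_{K\setminus i}G$, $i\in K$, are mutually orthogonal projections of $G$ with equal norms. Each therefore has norm at most $L/\sqrt{|K|}$. Approximating first in $L$ and then in $m$ gives
$$\|(1-\Pi_1)\Pi_{K\setminus1}X\|_2\to0\quad\text{as }|K|\to\infty.\tag{11}$$

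**(ii) For odd $j\ne1$, the maps $R_{j,z}$ preserve $\alpha$ almost surely.** We use the pinning argument (compare [10]). For bounded $\psi$ and finite $K\not\ni1$, the norm $\|\mathbb E^*[\psi(a_1)\mid M,a_K]\|_2$ depends only on $|K|$. Its limit is therefore the same whether $K$ exhausts the even indices or all indices other than $1$. Hence the two limiting conditional expectations coincide. So under $\mathbb P^*$, the variables $a_1$ and $a_j$ are independent given $(M,a_{\rm even})$.

On $W_{\{1,j\}}$, let $\omega$ be the conditional law of $(a_1,a_j)$ given $(M,a_{\rm even})$. We have shown that $\omega|_{I\times I}$ is a product measure. By translation invariance, for any fixed translates $J,J'$ of $I$, the restriction $\omega|_{J\times J'}$ is almost surely a product measure.

Almost surely $(a_1,a_j)\in\operatorname{supp}\omega$. Take typical translates $J',J''$ with $a_j$ in their interiors, and $J$ with $a_1$ in its interior. On $J$, both $\omega(\cdot\times J')$ and $\omega(\cdot\times J'')$ are proportional to the nonzero measure $\omega(\cdot\times(J'\cap J''))$.

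Any two such arcs $J$ share a neighbourhood of $a_1$, so the proportionality constants agree. These arcs cover $\mathbb T$ because $2\varepsilon>1$. Thus $\omega(\cdot\times J')$ and $\omega(\cdot\times J'')$ are proportional on $\mathbb T$, which proves (ii).

**(iii) $\alpha$ is Haar measure or a point mass.** By (ii) and (11), $X=\Pi_1X$. So, almost surely, for $\alpha$-almost every $t$, the mass $\alpha(J)$ takes one value for almost all translates $J\ni t$ of $I$.

Any two points lie together in a set of translates of positive measure. The value is therefore a constant $\kappa>0$ independent of $t$, and $\alpha(J)\in\{0,\kappa\}$ for almost every $J$.

If $\alpha(J)=\kappa$ for almost every $J$, then $\alpha$ is Haar measure, because $\widehat{1_I}$ has no zeros. Otherwise $\alpha$ is carried by an arc of length $1-\varepsilon<\varepsilon$. Then $\kappa=1$, so $\alpha$ is a point mass.

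**(iv) Point masses do not occur.** We have $X_m\circ R_{1,z}=\log\alpha_m(I+a_1-z)\le0$. Let $z\downarrow0$ in (10). Since $\alpha_m$ is atomless, Fatou's lemma and then Jensen's inequality give
$$\mathbb E^*X_m\le\mathbb E^{**}\log\alpha_m(a_1+I)\le\mathbb E^{**}\log\beta_m,$$
where $\beta_m=(\alpha_m\otimes\alpha_m)\{(t,t'):t'-t\in I\}$.

If $\alpha$ is Haar measure, then $\beta_m\to\varepsilon$. If $\alpha$ is a point mass, then $t'-t$ is symmetric, nonzero and tends to $0$ in probability, so $\beta_m\to\frac12$. Let $\vartheta$ be the probability of the second case. Letting $m\to\infty$ and using Fatou's lemma again,
$$(1-\vartheta)\log\varepsilon\le(1-\vartheta)\log\varepsilon-\vartheta\log2.$$
Hence $\vartheta=0$. The normalized first marginal of $M|_{W_1}$ is a mixture of the measures $\alpha$, so it is Haar measure. ∎

**Proposition 7.** *For every $\eta>0$ there are numbers $v_i\in[0,1-\varepsilon)$ with $\sum v_i^2\le\eta$ such that $U_kf\to Z$ in $L^1$, where*
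$$U_k=S_1\cdots S_k,\qquad S_i=\tfrac14(\tau_{-v_ie_i}+2+\tau_{v_ie_i}).$$

*Proof.* Put $v_i=0$ for even $i$. On the odd indices, use the value $4^{-l}$ exactly $8^l$ times for each $l\ge l_0$. Then $\sum v_i^2=\sum_{l\ge l_0}2^{-l}$, so the size conditions hold for large $l_0$.

The $S_i$ commute and satisfy $0\le S_i\le1$ on $L^2$. Hence $U_k$ converges strongly on $L^2$, and therefore on $L^1$, to a contraction $U$ that commutes with translations.

Keep the atoms of $\Xi$ whose odd coordinates all lie in $I$, and project them to the even coordinates. Apply $U_k$ to this measure-valued function of $\Xi$. Integrals of continuous test functions converge in $L^1$. As in Lemma 4, the limits define a homogeneous random measure $M$ on the even coordinates, with $f(M)=Uf$.

We check the hypothesis of Lemma 6. Let $v=4^{-l}$ and $D=\tau_{ve_2}-1$. Split $f=f_1+f_2$, where $f_1=\min(f,L)$.

Let $K$ consist of the index $2$ and the $8^l$ indices with $v_i=v$. For $i\in K$, let $S_i'$ be defined as $S_i$ with step $v$. Then $D^*D=4(1-S_2')$, and
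$$\sum_{j\in K}(1-S_j')\prod_{i\in K\setminus j}S_i'\le1.$$
Since $f_1$ is permutation invariant,
$$\|DUf_1\|_2^2\le4\Big\langle(1-S_2')\prod_{i\in K\setminus2}S_i'f_1,\,f_1\Big\rangle\le4L^2\,8^{-l}=o(v).$$

The decrease of $f_2$ under $\tau_{ve_2}$ is at most $1_{\{f>L\}}$ times the number of atoms leaving $W_0$. Since $\mathbb EDf_2=0$, (B2) gives
$$\|DUf_2\|_1\le\|Df_2\|_1\le\frac{2v}{\varepsilon}\,\mathbb E[f;f>L].$$
As $L$ is arbitrary, for every $t>0$ we have
$$\mathbb P(|DUf|>t)=o(v)\quad\text{along }v=4^{-l}.\tag{12}$$

Let $\alpha$ be the first marginal of $M|_{W_1}$; its coordinate is the original coordinate $2$. Suppose $y\mapsto\alpha(I-y)$ has a jump larger than $t$. Then, for all small $v$, its $v$-increment exceeds $t$ in absolute value on a set of measure at least $v$. By translation invariance, Fatou's lemma and (12), this has probability zero.

So there are no jumps, which means that $\alpha(\{x\})=\alpha(\{x+\varepsilon\})$ for every $x$. Since $\alpha$ is finite and $\varepsilon$ is irrational, $\alpha$ is atomless.

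By Lemma 6, $Uf=E_KUf=UE_Kf$ for every finite set $K$ of even indices. Letting $|K|\to\infty$ gives $Uf=UZ=Z$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Lemma 8.** *For every integer $j\ge0$, $\ \rho\,\mathbb P^*(g\ge j)\le\mathbb E[Z;f\ge j]$.*

*Proof.* Take $v_i$ from Proposition 7. Let $y_1,\dots,y_k$ be independent, with $y_i=-v_i,0,v_i$ with probabilities $\frac14,\frac12,\frac14$. Since $U_k$ is symmetric,
$$\rho\,\mathbb P^*\big(f(\tau_y\Xi)\ge j\big)=\mathbb E[U_kf;f\ge j]\longrightarrow\mathbb E[Z;f\ge j].\tag{13}$$

Put $y_i'=y_i$ if $a_i+y_i\in I$, and $y_i'=0$ otherwise. This move preserves the uniform law on $I$. By (B1), the pair $(\Xi',a')=(\tau_{y'}\Xi,a+y')$ again has law $\mathbb P^*$.

We have $\tau_y\Xi=\tau_{y-y'}\Xi'$. An atom $b\in W_0$ of $\Xi'$ can leave $W_0$ under $\tau_{y-y'}$ only if, for some $i$, both $a_i'$ and $b_i$ lie within $v_i$ of the same endpoint of $I$.

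Count the atoms $b$ with this property that are generic to $a'$, on the event $f(\Xi')\le L$. By (C), their expected number is at most
$$L\sum_i2(v_i/\varepsilon)^2\le2L\eta/\varepsilon^2.$$
If there are none, then $f(\tau_y\Xi)\ge g(\Xi',a')$. Therefore
$$\mathbb P^*(g\ge j)\le\mathbb P^*\big(f(\tau_y\Xi)\ge j\big)+\mathbb P^*(f>L)+2L\eta/\varepsilon^2.$$
Apply (13), then let $\eta\to0$, and finally let $L\to\infty$. ∎

**Proof of Theorem 1.** By Lemma 4, it suffices to prove $\mathbb P(f=0)\ge e^{-\rho}$ for every homogeneous point process of density $\rho$.

Suppose first that $Z\le\kappa$ for a constant $\kappa$. Summing Lemma 8 over $j\ge1$ gives
$$\rho\,\mathbb E^*g\le\mathbb E[Zf]=\mathbb EZ^2<\infty.$$
Proposition 5 is the reverse inequality. So Lemma 8 is an equality for every $j\ge1$, and it is trivially one for $j=0$.

Let $\varphi(z)=\mathbb Ez^f$. Since $g\le f-1$, for $0<z<1$ we get
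$$\varphi'(z)=\rho\,\mathbb E^*z^{f-1}\le\rho\,\mathbb E^*z^g=\mathbb E[Zz^f]\le\kappa\varphi(z).$$
As $\varphi(1)=1$, it follows that $\mathbb P(f=0)=\varphi(0)\ge e^{-\kappa}$.

In general, condition on the events $\{m\delta\le Z<(m+1)\delta\}$. They are invariant, so the conditioned processes are homogeneous. The bounded case and Jensen's inequality give
$$\mathbb P(f=0)\ge\mathbb Ee^{-Z-\delta}\ge e^{-\rho-\delta}.$$
Let $\delta\to0$. ∎

**Proof of Corollary 2.** Theorem 1 gives $\theta_n(\varepsilon)\to\infty$. Choose $n_0$ with $\theta_{n_0}(\varepsilon)>C$.

A limit of coverings by a fixed number of closed cubes is a covering. So $\theta_{n_0}$ is lower semicontinuous, and it exceeds $C$ on a neighbourhood of $\varepsilon$. Finally, $\theta_n$ is nondecreasing in $n$: the coordinate slices of a covering are coverings, and their average density equals the original density. ∎

## 6. Proof of Theorem 3

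Now $\mathbb G=\mathbb Z_q$. Bounded second moments give uniform integrability, so every limit from Lemma 4 satisfies
$$\mathbb Ef=\rho,\qquad\mathbb Ef(f-1)\le\rho^2.\tag{14}$$
We show that (14) forces $f$ to be Poisson.

### Step 1. All pairs are generic

Let $\nu_k$ now denote $\varepsilon^{2k}$ times the expected counting measure of the types of ordered pairs of different atoms in $W_k$. Let $w(t,t')$ be the proportion of $y\in\mathbb Z_q$ with $t+y,t'+y\in I$. It is positive because $q<2p$.

Averaging over translations in the first $k$ coordinates and using (C) gives
$$\nu_k=\beta^k\nu_0,\qquad\beta(\pi)=\varepsilon^2\pi(1/w).$$
The mass of $\nu_k$ is $\mathbb E(\varepsilon^k\Xi(W_k))^2-\rho\varepsilon^k$. This tends to $\mathbb EZ^2\in[\rho^2,\infty)$. Since $\nu_0$ has mass at most $\rho^2$, we must have $\beta=1$ almost everywhere and $Z=\rho$. Thus $\nu_k=\nu_0$, with mass $\rho^2$.

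The Fourier argument of Section 3, Step 4, now applies in $L^2$. It gives $\int\pi(\psi\otimes\psi')^2d\nu_k\to0$ whenever $\psi$ has mean zero on $I$. So almost surely all pairs of different atoms are generic.

Any two values in a coordinate can be translated into $I$ together. Hence the expected number of pairs of different atoms in $W_k$ with any prescribed first $k$ columns is
$$\rho^2p^{-2k}.\tag{15}$$

Let $N_i$ count the atoms with $a_i=p$ and all other coordinates in $I$. The $N_i$ are exchangeable with mean $\rho/p$, and they are uncorrelated by (15). Their averages therefore tend to $\rho/p$. By de Finetti's theorem and symmetry, for bounded $\Phi$,
$$\mathbb E[N_1\cdots N_r]=(\rho/p)^r,\qquad\mathbb E[N_1\Phi(f)]=(\rho/p)\,\mathbb E\Phi(f).\tag{16}$$

### Step 2. All tuples are generic

First, the expected number of generic $r$-tuples in $W_0$ is finite. By (C), a fixed positive proportion of them, in expectation, satisfy
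$$a^j_j=p-1\quad\text{and}\quad a^j_i<p-1\qquad(i,j\le r,\ i\ne j).$$
After translation by $e_1+\dots+e_r$, these tuples are counted by $N_1\cdots N_r$.

We prove by induction on $r$, for all processes satisfying (14), that every $r$-tuple of different atoms is generic. Let $r\ge3$. Deleting the first $k$ coordinates preserves (14), with density $\rho\varepsilon^{-k}$. So it suffices to treat tuples in $W_0$.

Fix an orthonormal basis of the mean-zero functions on $I$. Call an atom $b\in W$ *$\eta$-tied* to a generic $(r-1)$-tuple $\mathbf a$ if the type of $(\mathbf a,b)$ satisfies $|\pi(1_{\{t\}}\otimes\psi)|>\eta$ for some $t\in I^{r-1}$ and some basis function $\psi$.

By Step 1, in any joint type the functions $\psi$ attached to different atoms are orthogonal. Bessel's inequality shows that at most $p^r/\eta^2$ atoms are $\eta$-tied to a given $\mathbf a$.

The expected counting measure of $\eta$-tied pairs $(\mathbf a,b)$ with $\mathbf a$ in $W_0$ is therefore finite and permutation invariant. The events $\{b_i\notin I\}$ have equal measure, and each $b$ belongs to only finitely many of them. So they are null.

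Thus, almost surely and for every translate of $\Xi$, an atom tied to a tuple in $W_0$ itself lies in $W_0$. This forces
$$\min_ja^j_i\le b_i\le\max_ja^j_i\quad\text{for every }i.$$
Otherwise a translation in coordinate $i$ would move $b$ out of $W_0$ while keeping $\mathbf a$ inside.

By induction, each member of a non-generic $r$-tuple is tied to the others for some $\eta>0$. So in every column, both the minimum and the maximum occur at least twice. But the first $r-1$ members are generic, so some column begins
$$(0,\ p-1,\ 1,\dots,1).$$
Since $p\ge3$, its last entry would have to equal both $0$ and $p-1$. This contradiction completes the induction.

This is the only use of $p\ge3$. For $p=2$ the parity relation $a^1_i+a^2_i+a^3_i+a^4_i\equiv0\pmod2$ escapes the argument, and such relations hold in the linear construction of [1].

### Step 3. The Poisson identity

Let $f'$ count the atoms in $W_0$ with $a_1\ne0$. Fix $z\in[0,1]$ and put $s=(1+(p-1)z)/p$. By Step 2 and (C), given $f$, the first coordinates of the atoms in $W_0$ are independent and uniform on $I$. Marking an atom with $a_1=p-1$ and translating by $e_1$ gives
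$$p^{-1}\,\mathbb E[fs^{f-1}]=\mathbb E[N_1z^{f'}].\tag{17}$$
We claim that $\mathbb E[N_1(z^{f'}-s^f)]=0$.

Let $K=\{2,\dots,k+1\}$. For $y\in\mathbb Z_q^K$ put $\Psi(y)=(z^{f'}-s^f)(\tau_y\Xi)$. Associate with each atom the cube $Q(a)=I^K-a_K$. Let $\mathcal D$ be the family of atoms in $W_{k+1}$ with $a_1=p$. Averaging over $y$,
$$\mathbb E[N_1(z^{f'}-s^f)]=\varepsilon^k\,\mathbb E\sum_{a\in\mathcal D}\operatorname{avg}_{Q(a)}\Psi.\tag{18}$$

Condition on the number of atoms $b\in W_K$ and on their coordinates $b_K$. By Step 2 and (C), their first coordinates remain independent and uniform. For a fixed cube $Q$, the average of $\Psi$ over $Q$ therefore has conditional mean zero. Changing one $b_1$ changes this average by at most $c_b=|Q\cap Q(b)|/|Q|$.

Put $v(Q)=\sum_bc_b^2$. McDiarmid's inequality [7] bounds the conditional probability of $|\operatorname{avg}_Q\Psi|>\eta$ by $2e^{-2\eta^2/v(Q)}$. So, outside an event of probability $2q^ke^{-2\eta^2k^2}=o(1)$, every cube with $v(Q)\le k^{-2}$ has $|\operatorname{avg}_Q\Psi|\le\eta$. The variables $\varepsilon^k|\mathcal D|=E_KN_1$ are uniformly integrable. Hence these cubes contribute at most $\eta\rho/p+o(1)$ to (18) in absolute value.

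For the remaining cubes, (15) gives
$$\varepsilon^k\,\mathbb E\sum_{a\in\mathcal D}v(Q(a))=\frac{\rho^2}{p}\,\kappa^k,\qquad\kappa=\frac1p\sum_{t\in\mathbb Z_q}\Big(\frac{|I\cap(I+t)|}{p}\Big)^2<1.$$
They therefore contribute $O(k^2\kappa^k)$. Letting $k\to\infty$ and then $\eta\to0$ proves the claim.

By the claim, (16) and (17), the generating function $\varphi(s)=\mathbb Es^f$ satisfies $\varphi'=\rho\varphi$ on $[1/p,1]$. Hence $\varphi(s)=e^{\rho(s-1)}$, and $f$ is Poisson. ∎
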